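# Higher extensions of tangle bimodules and the Hochschild cohomology of Khovanov's arc algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Heyman proved that every homomorphism between the arc algebra bimodules of flat tangles comes from dotted cobordisms, and she determined the kernel. Over $\mathbb Q$ we extend both statements from $\mathrm{Hom}$ to all $\mathrm{Ext}$ groups. The main step is a presentation of the Hochschild cohomology ring of the arc algebra $H^n$ for every $n$. This settles a conjecture of Rozansky from 2010.

## 1. Introduction

We work over $\mathbb Q$. Let $A=\mathbb Q[X]/(X^2)$ with $\deg X=2$, and let $H^n$ be Khovanov's arc algebra. Write $\mathcal F(T)$ for the bimodule of a flat tangle $T$, and $\mathrm{Hom}_{BN}(T_1,T_2)$ for the space of dotted cobordisms modulo Bar-Natan's relations.

Put $Z_n=HH^*(H^n)$, bigraded by (cohomological degree, internal degree). Let $x_j\in Z_n$ be $(-1)^{j+1}$ times the dot on the $j$-th strand. It has bidegree $(0,2)$.

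### Previous results

* Khovanov [K2] computed $HH^0(H^n)$. Russell [Ru] identified its dual with a Bar-Natan skein module of the solid torus.
* Heyman [He] proved, over $\mathbb Z$, that $\mathrm{Hom}_{BN}(T_1,T_2)\to\mathrm{Hom}(\mathcal FT_1,\mathcal FT_2)$ is onto, with kernel generated by elementary symmetric functions of signed dots. Over $\mathbb Q$ her result gives
$$HH^0(H^n)=\mathbb Q[x_1,\dots,x_{2n}]/(x_1^2,\dots,x_{2n}^2,\ x_1+\dots+x_{2n}).\tag{1}$$
* Rozansky [Ro, Theorem 6.9] identified $HH^*(H^n)$ with a stable part of the Khovanov homology of torus links, extending Przytycki's case $n=1$ [P]. From computer data he conjectured a presentation of the ring [Ro, Conjecture 6.10].
* Kelomäki [Ke] has made extensive computations for four-strand torus links, which correspond to $n=2$. The *quantum* Hochschild homology of $H^n$ is computed in [BHPW], under a hypothesis that excludes the ordinary case $q=1$.

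To my knowledge, not even the dimensions of the groups $HH^i(H^n)$ were known for general $n$ and $i$.

### New results

Let $\Omega_k=\mathbb Q[a_1,\dots,a_k]\otimes\Lambda[b_1,\dots,b_k]$ and $\Omega=\bigcup_k\Omega_k$, where
$$\deg a_i=(2i,\,-2i-2),\qquad \deg b_i=(2i-1,\,2-2i).$$

**Theorem A.** *Let $\mathfrak m=(x_1,\dots,x_{2n})$. There is an isomorphism of bigraded algebras*
$$HH^*(H^n)\cong \frac{\Omega_n[x_1,\dots,x_{2n}]}{\big(x_j^2,\ \ x_1+\dots+x_{2n},\ \ a_i\,\mathfrak m^{\,n-i+1},\ \ b_i\,\mathfrak m^{\,n-i+1}\big)} .$$
*Its Poincaré series is*
$$\sum_{k=0}^n\left[\binom{2n}{n-k}-\binom{2n}{n-k-1}\right]q^{2(n-k)}\prod_{i=1}^k\frac{1+t^{2i-1}q^{2-2i}}{1-t^{2i}q^{-2i-2}}.\tag{2}$$

The form of this answer is due to Rozansky, who writes $\theta_i$ for $b_i$.

Now let $T_1,T_2$ be flat $(2n',2n)$-tangles. Glue $T_2$ to the reflection of $T_1$ along both ends. This gives a diagram in the annulus with, say, $2k$ essential and $c$ inessential circles. The space $\mathrm{Hom}_{BN}(T_1,T_2)$ is free of rank one over the algebra of dots on these circles. Let $x_1,\dots,x_{2k}$ be the dots on the successive essential circles, with alternating signs, and let $\mathfrak m=(x_1,\dots,x_{2k})$.

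**Theorem B.** *The algebra $\Omega$ acts on all $\mathrm{Ext}$ groups between flat tangle bimodules. The action is graded central for Yoneda composition and for stacking of tangles. The map*
$$\Omega\otimes \mathrm{Hom}_{BN}(T_1,T_2)\longrightarrow \mathrm{Ext}^*_{H^{n'}\otimes (H^n)^{op}}(\mathcal FT_1,\mathcal FT_2)$$
*is surjective. Its kernel consists of the multiples of the ideal generated by*
$$x_1+\dots+x_{2k},\qquad a_i\mathfrak m^{k-i+1},\ b_i\mathfrak m^{k-i+1}\ \ (i\le k),\qquad a_i,\ b_i\ \ (i>k).$$
*In particular, the target is isomorphic to $Z_k\otimes A^{\otimes c}$, up to an internal shift.*

In cohomological degree $0$, Theorem B is Heyman's theorem over $\mathbb Q$. We make no integral claim. Indeed, Theorem A fails in characteristic $2$ already for $n=1$.

**Corollary C.** *Let $N_{n,h}$ be the coefficient of $t^h$ in (2) at $q=1$. Then $\dim HH_h(H^n)=N_{n,h}$. For $0\le h\le 2k-2$, the positive torus link $T(2n,2nk)$ satisfies $\dim Kh^{2n^2k-h}(T(2n,2nk);\mathbb Q)=N_{n,h}$.*

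By [Ro], $HH_*(H^n)$ is the Khovanov homology of $2n$ parallel circles in $S^1\times S^2$.

### Method

We localize Rasmussen's spectral sequence [Ra] for powers of the full twist at the determinant of a $2\times n$ rectangle. Its first page is known by a theorem of Gorsky and Hogancamp [GH].

Localizing at charts of the Hilbert scheme is an idea of [GNR]. It is used in [BGHW] for a one-row partition, which describes the opposite end of torus link homology. There the collapse of the undeformed spectral sequence is left open.

For the rectangle, we prove collapse on the invariants of $S_{2n}$ and of $S_{2n-1}$. We then recover the whole ring from a Temperley–Lieb action.

## 2. Full twists

We write stacking as juxtaposition or $\otimes$, and reflection as $T^\vee$. The identity tangle is $\mathbb 1$, and $U_i=\cup_i\cap_i$. Internal grading shifts are suppressed. A flat tangle is *split* if it has no through-strands. Fix $n\geq1$, and put $m=2n$ and $H=H^n$.

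We use the following standard facts [K1, K3, BN].

**(F1)** $\mathcal F$ is a 2-functor, and $\mathcal F(T)$ is projective as a left and as a right module. The tangle $T^\vee$ is left and right adjoint to $T$ through standard cobordisms. Hence $\mathrm{Ext}$ classes can be stacked. The adjunction isomorphisms hold for $\mathrm{Ext}$, compatibly with those for $\mathrm{Hom}_{BN}$.

**(F2)** $H$ is a symmetric algebra. Its indecomposable projectives are $He_\mu=\mathcal F(\mu)$, for crossingless matchings $\mu$. Their degree-zero endomorphisms are scalars, and $e_\nu He_\mu\neq0$ for all $\mu,\nu$. If $T$ is split, then $\mathcal F(T)$ is a projective, hence injective, bimodule. In that case $\mathrm{Hom}_{BN}(\mathbb 1,T)\to\mathrm{Hom}(H,\mathcal FT)$ is bijective, since adjunction reduces this to $n=0$.

**(F3)** Assign to a crossing the saddle complex $\sigma_i=[U_i\to\mathbb 1]$ in degrees $0,1$. The complex of an oriented tangle diagram is an isotopy invariant up to homotopy, after two normalizations. The oriented resolution is placed in degree $0$, and an internal shift is applied that depends only on the numbers of positive and negative crossings.

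For a complex homotopy equivalent to that of a diagram with $\ell$ crossings, call $\ell-j$ the *depth* of its degree $j$ term. The approximation results below are essentially Rozansky's. We prove them in the form needed here.

**Lemma 2.1.** *The half twist on $l$ strands is homotopy equivalent to a bounded complex in which each tangle with $c$ cups has depth at most $c(l-c)$.*

*Proof.* We induct on $l$. Write $HT_l=\gamma_l\,(HT_{l-1}\sqcup 1)$, where $\gamma_l=\sigma_1\cdots\sigma_{l-1}$. A term of $HT_{l-1}$ with $c$ cups factors as $CD$, where $C$ consists of $c$ cups and $t=l-1-2c$ through-strands. It has depth at most $c(l-1-c)$.

Slide the last strand across the cups of $C$. These $c$ Reidemeister II moves replace $\gamma_l(C\sqcup1)$ by $(1\sqcup C)\gamma_{t+1}$ and add $c$ to the depth.

The identity term of $\gamma_{t+1}$ now contributes a tangle with $c$ cups and depth at most $c(l-c)$. The other terms contribute tangles with at least $c+1$ cups and depth at most
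$$c(l-c)+t=(c+1)(l-c-1).$$
The claim follows because $c(l-c)$ increases for $c\le l/2$. ∎

Let $L$ be the complex of the full twist on $m$ strands, shifted so that degree $2n(n-1)$, which is depth $2n^2$, becomes degree $0$.

**Lemma 2.2.**

*(a) For $k\geq 1$ and $h\le 2k-2$, the map*
$$H^h\mathrm{Hom}_{BN}(\mathbb 1,L^k)\to\mathrm{Hom}_{D(H\otimes H^{op})}(H,\mathcal F(L^k)[h])$$
*is bijective.*

*(b) Let $\Delta:\mathbb 1\to L$ be a homogeneous chain map such that no tensor power $\Delta^k$ is null-homotopic. Then $\mathcal F(\Delta)$ is a quasi-isomorphism. The maps $f\mapsto \mathcal F(\Delta^k)^{-1}\circ\mathcal F(f)$ induce an isomorphism*
$$\Theta:\ \varinjlim_k H^*\mathrm{Hom}_{BN}(\mathbb 1,L^k)\xrightarrow{\ \sim\ }Z_n,$$
*where the limit is taken along $\Delta\otimes-$. It takes tensor products to cup products.*

*Proof.* (a) In Lemma 2.1 with $l=2n$, all terms have depth at most $n^2$. Non-split terms have depth at most $n^2-1$. A product with a split factor is split. So $L^k$, a product of $2k$ half twists, is equivalent to a complex in degrees $\ge0$ whose terms in degrees $<2k$ are split. Now apply (F2).

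(b) The full twist applied to a matching $\mu$ is isotopic to $\mu$. For any orientation of $\mu$, exactly $2n^2$ of the crossings are between oppositely oriented strands. By (F3), $L\mu\simeq\mu$, with an internal shift independent of $\mu$. Thus $\mathcal F(L)$ has cohomology only in degree $0$. This cohomology is a bimodule $M$ with $Me_\mu\cong He_\mu$, and $\mathcal F(L^k)\simeq M^{\otimes k}$.

Let $z\in M$ be the image of $1$ under $\mathcal F(\Delta)$. It commutes with $H$, and $z^{\otimes k}\ne0$ for all $k$ by (a). If $z$ lay in $\mathrm{rad}(H)M$, then $z^{\otimes k}$ would lie in $\mathrm{rad}(H)^kM^{\otimes k}$, which is zero for large $k$. So the induced map $He_\mu\to Me_\mu$ is an isomorphism for some $\mu$.

By homogeneity and (F2), each map $He_\nu\to Me_\nu$ is then a scalar. If one were zero, then $ze_\nu=0$, and the isomorphism for $\mu$ would kill $e_\nu He_\mu\neq0$. Hence $H\to M$ is an isomorphism.

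Now $\Theta$ is bijective by (a). It is multiplicative because tensor product and composition agree on endomorphisms of the unit object. ∎

## 3. A localized spectral sequence

Let $R=\mathbb Q[x_1,\dots,x_m]$. Let $\mathcal S$ be the additive monoidal category of Bott–Samelson bimodules, generated by $B_i=R\otimes_{R^{s_i}}R$. In this section $\mathrm{Ext}$ is taken over $R\otimes R=\mathbb Q[\mathbf x,\mathbf x']$.

We construct Rasmussen's spectral sequence in a form that makes its monoidal properties visible.

### 3.1. The differential

The polynomial $w=\frac13\sum_j(x_j^3-x_j'^3)$ kills every $B\in\mathcal S$. Choose a projective resolution of each $B$, and a null-homotopy $h_B$ for $w$ on it. For $f\in\mathrm{Ext}^p(B,B')$ put
$$df=h_{B'}f-(-1)^pfh_B\in\mathrm{Ext}^{p-1}(B,B').$$

Chain endomorphisms of negative degree of a resolution are null-homotopic. This applies to the difference of two choices of $h_B$, and to $h_B^2$. So $d$ is well defined and $d^2=0$.

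The operator $d$ is a derivation for composition. It commutes with tensoring by any $B''\in\mathcal S$ on either side, because $B''$ is free on both sides and $\sum x_j^3$ commutes with it. Hence $d$ is also a derivation for $\otimes$.

### 3.2. The functor to cobordisms

Put $\epsilon_i=(-1)^{i+1}$. There is a monoidal functor $\Phi$ from $\mathcal S$ to the Bar-Natan category on $m$ strands (compare [V, E]). It sends $B_i$ to $U_i$ and $x_j$ to $\epsilon_j$ times a dot. On the other generators of the diagrammatic presentation of $\mathcal S$ [EK, EW], it is defined as follows.

| Generator | Image |
|---|---|
| counit $B_i\to R$ | saddle |
| unit $R\to B_i$ | $\epsilon_i\cdot$ saddle |
| comultiplication $B_i\to B_iB_i$ | birth of a circle |
| multiplication $B_iB_i\to B_i$ | $\epsilon_i\cdot$ death of a circle |
| four-valent vertex | isotopy |
| six-valent vertex | $0$ |

We check the relations of [EW]. The Frobenius and distant-colour relations are isotopies. The needle relation is the vanishing of the sphere. The barbell and polynomial-forcing relations follow from neck-cutting. Relations with a six-valent vertex in every term hold trivially.

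There remains the Jones–Wenzl relation for $|i-j|=1$. It requires the sum of two maps $B_iB_jB_i\to B_j$ to be sent to zero. The first applies counits to both copies of $B_i$. The second is $B_iB_jB_i\to B_iB_i\to B_i\to R\to B_j$. Both images are a single disc, with signs $1$ and $\epsilon_i\epsilon_j=-1$, so they cancel.

Extend $\Phi$ by zero on $\mathrm{Ext}^{>0}$.

**Lemma 3.1.** *The map $\Phi:(\mathrm{Ext}^*(B,B'),d)\to\mathrm{Hom}_{BN}(\Phi B,\Phi B')$ is a chain map and a quasi-isomorphism.*

*Proof.* By adjunction we may take $B'=R$.

*Increasing words.* Let $B=\prod_{i\in I}B_i$, with the indices in increasing order. Put $\ell_i=\sum_{j\le i}(x_j-x_j')$. Eliminating the intermediate variables gives $B=\mathbb Q[\mathbf x,\mathbf x']/(f_1,\dots,f_m)$, where
$$f_i=\ell_i\,(x_{i+1}-x_i')\quad(i\in I),\qquad f_i=\ell_i\quad(i\notin I).$$
Since $B$ is finite over $R$, the $f_i$ form a regular sequence. Use the Koszul resolution and write $w=\sum g_if_i$. The $f_i$ vanish at $\mathbf x=\mathbf x'$. So $(\mathrm{Ext}^*(B,R),d)$ is, up to signs, the Koszul complex over $R$ of the elements $\bar g_i=g_i|_{\mathbf x=\mathbf x'}$.

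Differentiate $w=\sum g_if_i$ in $\mathbf x$ at $\mathbf x=\mathbf x'$. With $x_{m+1}=0$, we obtain
$$\bar g_i=-(x_i+x_{i+1})\quad(i\in I),\qquad \bar g_i=x_i^2-x_{i+1}^2\quad(i\notin I).$$
These generate an ideal of finite colength, so they form a regular sequence.

The cohomology is therefore free of rank one over $R/(x_1^2,\dots,x_m^2,\ x_i+x_{i+1}:i\in I)$, generated by the product of the counits. Its image under $\Phi$ is a union of $m-|I|$ discs. This freely generates $\mathrm{Hom}_{BN}(\Phi B,\mathbb 1)$ over the same ring.

*General words.* The assertion holds for a direct sum exactly when it holds for each summand. It is invariant under cyclic rotation of the word, because the adjunctions
$$\mathrm{Ext}(B_iB,R)\cong\mathrm{Ext}(B,B_i)\cong\mathrm{Ext}(BB_i,R)$$
commute with $d$ and $\Phi$.

We induct on the length of the word. Recall that $B_iB_i\cong B_i\oplus B_i$, that distant $B_i$ commute, and that $B_iB_jB_i\oplus B_j\cong B_jB_iB_j\oplus B_i$ for $|i-j|=1$. So the assertion is invariant under braid moves, and it holds for non-reduced words.

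Suppose the word is $vc$, where $v$ is reduced in letters $\le j$ and $c$ is strictly increasing in letters $>j$. After braid moves, $v$ contains $j$ at most once. If $v=v'jv''$, then $v''$ commutes with $c$, and a rotation gives $(v''v')(jc)$. Descending on $j$ from $m-1$, we reach a non-reduced or an increasing word. ∎

The case $I=\emptyset$ shows that $\mathrm{Ext}^*(R,R)=R\otimes\Lambda[\theta_1,\dots,\theta_m]$ with $d\theta_j=x_j^2$, for a suitable common sign of the standard generators $\theta_j$.

### 3.3. The first page

Let $\mathsf L$ be the Rouquier complex of the full twist. It is built from $[B_i\to R]$ in degrees $0,1$, and shifted so that $\Phi(\mathsf L)=L$.

Let $C(k)$ be the termwise $\mathrm{Ext}^*(R,\mathsf L^k)$. Its total differential is the signed sum of the Rouquier differential and $d$. By Lemma 3.1,
$$H^*C(k)=H^*\mathrm{Hom}_{BN}(\mathbb 1,L^k).$$
An element of Rouquier degree $j$, Ext degree $p$ and internal degree $e$ is given bidegree $(j-p,\ e+6p)$.

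Filter $C(k)$ by $p$, where $0\le p\le m$. This gives a spectral sequence $E_r(k)$ in which $d_r$ lowers $p$ by $r$. The page $E_1(k)$ is the triply graded homology of the $k$-th power of the full twist, and $d_1=d$.

Tensor product makes $\bigoplus_kE_r(k)$ a spectral sequence of algebras. The full twist is central, so conjugation by the Rouquier complex of $\sigma_i$ acts on all pages $r\geq 1$ and on the abutment. This action uses an equivalence $\sigma_i\mathsf L\sigma_i^{-1}\simeq\mathsf L$, which is unique up to a scalar.

Let $\mathcal J\subset\mathbb Q[\mathbf x,\mathbf y]\otimes\Lambda[\boldsymbol\theta]$ be the ideal generated by the alternating elements for the diagonal action of $S_m$. Here $y_j$ has Rouquier degree $2$, Ext degree $0$ and internal degree $-2$.

The $y$-ified homology $HY(k)$ is the homology of $\mathrm{Ext}^*(R,\mathsf L^k)[\mathbf y]$ for a deformed Rouquier differential. The components of that differential are bimodule maps with coefficients in $\mathbb Q[\mathbf y]$.

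**Theorem (Gorsky–Hogancamp [GH, §1]).** *$HY(k)$ is free over $\mathbb Q[\mathbf y]$. Before the shift of the full twist, $HY(k)\cong\mathcal J^k$ as triply graded $\mathbb Q[\mathbf x,\mathbf y,\boldsymbol\theta]$-modules. Setting $\mathbf y=0$ gives $E_1(k)\cong\mathcal J^k/(\mathbf y)\mathcal J^k$. These isomorphisms respect multiplication. They identify conjugation by braids with the permutation action of $S_m$, up to the scalar normalization just mentioned.*

Put $z_i=(x_i,y_i)$, and define
$$\mathfrak B=\{y^i,\ xy^i: 0\le i<n\},\qquad \Delta=\det\big(\beta(z_i)\big)_{i\le m,\ \beta\in\mathfrak B}\in\mathcal J .$$

The operator $d$ commutes with bimodule maps, so it acts on $HY(k)=\mathcal J^k$. It kills $\Delta^k$ and obeys the Leibniz rule over $\mathbb Q[\mathbf x,\mathbf y,\boldsymbol\theta]$. Applying it to $\Delta^kf$ and cancelling $\Delta^k$ shows that
$$d=\sum_j x_j^2\,\partial/\partial\theta_j\quad\text{on }\mathcal J^k.$$

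The element $\Delta$ has $p=0$ and $\mathbf y$-degree $n(n-1)$. So it is represented by a chain map $R\to\mathsf L$ of cohomological degree $0$. We normalize conjugation so that it fixes $\Delta$.

Set $E_r=\varinjlim_kE_r(k)$, the limit along multiplication by $\Delta$. Since $\Delta$ is central on the first page, this is a spectral sequence of algebras with an $S_m$-action. Its first page is
$$E_1=\mathcal D/(\mathbf y)\mathcal D,\qquad \mathcal D=\bigcup_k\Delta^{-k}\mathcal J^k,$$
with the permutation action. The algebra $\mathcal D$ is flat over $\mathbb Q[\mathbf y]$, being a direct limit of free modules.

## 4. Invariants of the second page

### 4.1. A Koszul model

For $g\in\mathbb Q[x,y]$, Cramer's rule gives unique symmetric rational functions $c_\beta(g)$ with
$$g(z_i)=\sum_{\beta\in\mathfrak B}c_\beta(g)\,\beta(z_i)\qquad(1\le i\le m).\tag{3}$$
Let $O$ be the algebra generated by all the $c_\beta(g)$.

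By [Ha, §2] and Fogarty's theorem [F], $O$ is smooth of dimension $2m$. It is the coordinate ring of the open subscheme of $\mathrm{Hilb}^m(\mathbb A^2)$ on which $\mathfrak B$ is a basis of the quotient algebra. Formula (3) is the expansion of $g$ in the universal quotient.

Each $c_\beta(g)$ is an alternating polynomial divided by $\Delta$. Conversely, every alternating polynomial in $\mathbf x,\mathbf y$ lies in $\Delta O$, because
$$\det(g_j(z_i))=\Delta\det(c_\beta(g_j)).$$

Define invariant odd elements $\eta_\beta$ by $\theta_i=\sum_\beta\beta(z_i)\eta_\beta$. By Cramer's rule, $\eta_\beta\in\Delta^{-1}\mathcal J$. An alternating polynomial in $\mathbf x,\mathbf y,\boldsymbol\theta$, rewritten in the $\eta_\beta$, has alternating polynomial coefficients. Therefore
$$\mathcal D=O[z_1,\dots,z_m]\otimes\Lambda[\eta_\beta],\qquad d\eta_\beta=c_\beta:=c_\beta(x^2).$$
Here $O[z_1,\dots,z_m]$ denotes the subring of $\mathbb Q(\mathbf x,\mathbf y)$ generated by $O$ and the coordinates.

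The equations $c_\beta=0$ say that the universal ideal contains $x^2$. Over any base, an ideal in our chart that contains $x^2$ has the form $(x^2,\ u(y)+x\,a(y))$ for unique polynomials
$$u(y)=y^n+u_1y^{n-1}+\dots+u_n,\qquad a(y)=a_1y^{n-1}+\dots+a_n .$$
Indeed, expanding $y^n$ in the basis $\mathfrak B$ produces the second generator. The quotient by these two generators is already free on $\mathfrak B$, for any $u$ and $a$. Thus
$$O/(c_\beta)=\mathbb Q[u_1,\dots,u_n,a_1,\dots,a_n].\tag{4}$$
This ring has dimension $m$, so the $m$ elements $c_\beta$ form a regular sequence in $O$.

By flatness over $\mathbb Q[\mathbf y]$, the page $E_2$ is the homology of the dg algebra
$$K=\mathcal D\otimes\Lambda[\xi_1,\dots,\xi_m],\qquad d\xi_i=y_i.$$
The group $S_m$ permutes the $\xi_i$, which have bidegree $(1,-2)$. The grading $p$ becomes the total exterior degree. Put $\xi(g)=\sum_{i=1}^m g(z_i)\xi_i$.

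The next lemma adapts Solomon's classical argument for invariant differential forms.

**Lemma 4.1.** *Let $l\le m$, and let $S\subset\mathbb Q(\mathbf x,\mathbf y)$ be a subalgebra fixed pointwise by $S_l$. Let $\beta_1,\dots,\beta_l$ be distinct monomials. Suppose that, for every polynomial $g$, the vector $(g(z_i))_{i\le l}$ is an $S$-linear combination of the vectors $(\beta_j(z_i))_{i\le l}$. Then*
$$\big(S[z_1,\dots,z_l]\otimes\Lambda[\xi_1,\dots,\xi_l]\big)^{S_l}=S\otimes\Lambda[\zeta_1,\dots,\zeta_l],\qquad \zeta_j=\sum_{i\le l}\beta_j(z_i)\xi_i .$$

*Proof.* The determinant $\Delta'=\det(\beta_j(z_i))$ is nonzero. So an invariant of a given exterior degree is uniquely $\sum_If_I\zeta_I$ with rational coefficients $f_I$.

Multiplying by $\zeta_{I^c}$ gives the invariant $\pm f_I\Delta'\xi_1\cdots\xi_l$. Hence $f_I\Delta'$ is an alternating element of $S[z_1,\dots,z_l]$. Such elements are $S$-combinations of determinants $\det(g_j(z_i))$, and these lie in $S\Delta'$ by hypothesis. So $f_I\in S$. ∎

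### 4.2. The computation

**Proposition 4.2.**

*(a) $E_2^{S_m}\cong\Omega_n$ as bigraded algebras, with $a_i$ in degree $p=0$ and $b_i$ in degree $p=1$.*

*(b) The algebra $E_2^{S_{m-1}}$ is generated in degrees $p\le1$. Multiplication by $x_m$ is injective on $\Omega_{n-1}\subset E_2^{S_m}$.*

*Proof.* (a) By Lemma 4.1,
$$K^{S_m}=O\otimes\Lambda[\eta_\beta]\otimes\Lambda[\xi(\beta)],\qquad\beta\in\mathfrak B.$$
The element $d\xi(\beta)=\sum_i y_i\beta(z_i)$ is the trace of $y\beta$ on the universal quotient.

Since the $c_\beta$ are a regular sequence, we may replace $O\otimes\Lambda[\eta_\beta]$ by the ring (4). Over that ring the universal quotient is
$$Q=\mathbb Q[\mathbf u,\mathbf a][x,y]/(x^2,\ u(y)+xa(y)).$$
Both $xQ$ and $Q/xQ$ are isomorphic to $\mathbb Q[\mathbf u,\mathbf a][y]/(u(y))$. Hence, for $1\le i\le n$,
$$d\xi(xy^{i-1})=0,\qquad d\xi(y^{i-1})=2\pi_i,$$
where $\pi_i$ is the $i$-th power sum of the roots of $u$.

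By Newton's identities, $\pi_1,\dots,\pi_n$ is a regular sequence generating $(u_1,\dots,u_n)$. The homology is therefore $\mathbb Q[\mathbf a]\otimes\Lambda[\mathbf b]$, with $b_i=\xi(xy^{i-1})$. The element $a_i$ has the bidegree of $y^i/x$, which is $(2i,-2i-2)$. The element $b_i$ has bidegree $(2i-1,2-2i)$.

(b) The ring $O[z_m]$ is spanned over $O$ by the $\beta(z_m)$. These are independent, because by symmetry a relation among them would hold at every $z_i$. So $O[z_m]$ is the universal quotient.

We first find a relation among the monomials of $\mathfrak B$ at the other $m-1$ points. The polynomials
$$f_1=x^2-\sum c_\beta\,\beta,\qquad f_2=y^n-\sum c_\beta(y^n)\,\beta$$
vanish at all the $z_i$. Write $f_j=f_{j1}(x-x_m)+f_{j2}(y-y_m)$, where
$$f_{j1}=\frac{f_j(x,y)-f_j(x_m,y)}{x-x_m},\qquad f_{j2}=\frac{f_j(x_m,y)-f_j(x_m,y_m)}{y-y_m}.$$
Then $g=f_{11}f_{22}-f_{12}f_{21}$ vanishes at $z_1,\dots,z_{m-1}$. Expanding $g$ by (3) gives
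$$\sum_\beta\delta_\beta\,\beta(z_i)=0\quad(i<m),\qquad \delta_\beta\in O[z_m].$$

Modulo the $c_\beta$ we have $g\equiv(x+x_m)f_{22}$, and $f_{22}$ is monic of degree $n-1$ in $y$. So $\delta:=\delta_{xy^{n-1}}$ is congruent to $1$ modulo the $c_\beta$. Thus $\delta-1$ is a boundary in $K^{S_{m-1}}$, and inverting $\delta$ does not change the homology.

Now Lemma 4.1 applies with $l=m-1$, with $S=O[z_m][\delta^{-1}]$, and with the monomials $\mathfrak B'=\mathfrak B\setminus\{xy^{n-1}\}$. The generators it provides differ from the $\xi(\beta)$ by $S$-multiples of $\xi_m$. Hence
$$K^{S_{m-1}}[\delta^{-1}]=S\otimes\Lambda[\eta_\beta:\beta\in\mathfrak B]\otimes\Lambda[\xi(\beta):\beta\in\mathfrak B']\otimes\Lambda[\xi_m].$$

The ring $S$ is flat over $O$, and $S/(c_\beta)=Q$ is free over $\mathbb Q[\mathbf u,\mathbf a]$. We can therefore eliminate the $\eta_\beta$ and the $\xi(y^{i-1})$ exactly as in (a). What remains is
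$$N\otimes\Lambda[\xi_m]\otimes\Lambda[b_1,\dots,b_{n-1}],\qquad N=\mathbb Q[\mathbf a][x,y]/(x^2,\ y^n+xa(y)),$$
where $x=x_m$, $y=y_m$, $d\xi_m=y$ and $db_i=0$. Its homology is
$$\big(N/yN\ \oplus\ \mathrm{Ann}_N(y)\,\xi_m\big)\otimes\Lambda[b_1,\dots,b_{n-1}].$$
This algebra is generated in degrees $p\le1$.

The reductions in (a) and (b) agree on the common subalgebra $O\otimes\Lambda[\eta_\beta]\otimes\Lambda[\xi(\beta):\beta\in\mathfrak B']$. So the symbols $a_i$, and $b_i$ for $i<n$, denote the same classes in both. Finally,
$$N/yN=\mathbb Q[\mathbf a][x]/(x^2,\ xa_n).$$
Multiplication by $x$ is injective on its subring $\mathbb Q[a_1,\dots,a_{n-1}]$, which gives the last claim. ∎

**Corollary 4.3.** *For $G=S_m$ and $G=S_{m-1}$, we have $E_\infty^G=E_2^G$. The algebra $Z_n$ has a finite multiplicative filtration with $\mathrm{gr}\,Z_n\cong E_\infty$, compatibly with conjugation by braids.*

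*Proof.* Taking $G$-invariants is exact. For $r\ge2$, the derivation $d_r$ lowers $p$ by $r$, so it kills generators with $p\le1$. The first claim follows by induction on $r$.

In particular $1\neq0$ in $E_\infty$. So no power of $\Phi(\Delta)$ is null-homotopic, and Lemma 2.2(b) identifies the abutment with $Z_n$. The map $\Theta$ commutes with conjugation, because $\Phi$ and $\mathcal F$ are monoidal and conjugation fixes $\Delta$. ∎

## 5. The Temperley–Lieb action

We now let $n$ vary and omit $\mathcal F$ from the notation. A flat $(2n,2k)$-tangle $T$ defines a *transfer* $t_T:Z_k\to Z_n$ by
$$t_T(f):\quad \mathbb 1\xrightarrow{\ \mathrm{coev}\ }TT^\vee\xrightarrow{\ \mathrm{id}\otimes f\otimes \mathrm{id}\ }TT^\vee\xrightarrow{\ \mathrm{ev}\ }\mathbb 1 .$$
Here $\mathrm{coev}$ and $\mathrm{ev}$ are the standard cobordisms of (F1).

The transfer is isotopy invariant, and $t_{TT'}=t_Tt_{T'}$. A closed circle in $T$ contributes a torus, which evaluates to $2$. So the $Z_n$ form a module over the Temperley–Lieb category with loop value $2$. From the definition,
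$$g\otimes\mathrm{id}_T=\mathrm{id}_T\otimes f\quad\Longrightarrow\quad t_T(f)=g\cdot t_T(1).\tag{5}$$
The Bar-Natan relations give $t_{\cap_i}(1)=0$ and $t_{\cup_i}(1)=\pm(x_i-x_{i+1})$.

Conjugation by $\sigma_i$ is the algebra automorphism $s_i$ of $Z_n$ defined by
$$\mathrm{id}_{\sigma_i}\otimes f=s_i(f)\otimes\mathrm{id}_{\sigma_i}.$$
The next lemma is analogous to a result of [GLW]. Its proof uses the additivity of transfers, as in [Li].

**Lemma 5.1.** $s_i=1-t_{U_i}$.

*Proof.* Drop the index $i$. We have $\sigma^{-1}=[\mathbb 1\to U]$ in degrees $-1,0$, so the degree $0$ term of $\sigma\sigma^{-1}$ is $UU\oplus\mathbb 1$. With suitable signs in the differential, there are chain maps
$$(\mathrm{coev}_U,1):\mathbb 1\to\sigma\sigma^{-1},\qquad(\mathrm{ev}_U,-1):\sigma\sigma^{-1}\to\mathbb 1.$$
Use them to define $t_\sigma$. As in (5), $t_\sigma(f)=s(f)\,t_\sigma(1)$.

Let $Y=\mathcal F(\sigma)\otimes_{\mathbb Q}\mathcal F(\sigma^{-1})$. The complex $\sigma\sigma^{-1}$ is obtained by tensoring $Y$ with $H$ over the two inner actions. The morphism $\mathrm{id}\otimes f\otimes\mathrm{id}$ is obtained by applying $f$ to that copy of $H$. This construction is natural in $Y$.

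After this tensoring, evaluation factors through the quotient complex $Y^{\le0}$. Coevaluation, followed by projection to $Y^{\le0}$, factors through the subcomplex $Y^0\subset Y^{\le0}$. So $t_\sigma(f)$ can be computed on $Y^0$, which gives $t_\sigma(f)=t_U(f)-f$.

Since $t_U(1)=t_\cup t_\cap(1)=0$, we have $t_\sigma(1)=-1$. The lemma follows. ∎

By the Temperley–Lieb relations, the $s_i$ define an action of $S_{2n}$ on $Z_n$. Since $t_{\cap_i}t_{\cup_i}=2$, the invariant subalgebra is
$$I_n:=Z_n^{S_{2n}}=\bigcap_i\ker t_{\cap_i}.$$

**Proposition 5.2.** *$I_n\cong\Omega_n$ as bigraded algebras. If $f\in I_n$ is nonzero and has cohomological degree at most $2n-2$, then $x_{2n}f\ne0$.*

*Proof.* By Proposition 4.2 and Corollary 4.3, $\mathrm{gr}\,I_n\cong\Omega_n$. Hochschild cohomology is graded commutative. So lifting the free generators gives an isomorphism $\Omega_n\to I_n$.

Both $a_n$ and $b_n$ have cohomological degree at least $2n-1$. So the leading term $\bar f$ of $f$ lies in $\Omega_{n-1}$. Then $x_{2n}\bar f$ is nonzero in $E_2^{S_{m-1}}=E_\infty^{S_{m-1}}$, and hence $x_{2n}f\neq0$. ∎

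Let $\mathcal W_{n,k}$ be the set of flat $(2n,2k)$-tangles with $2k$ through-strands and no circles. It has $\binom{2n}{n-k}-\binom{2n}{n-k-1}$ elements.

The Temperley–Lieb category with loop value $2$ is semisimple over $\mathbb Q$. The simple objects of its even part are the Jones–Wenzl projectors $p_{2k}$. The morphisms $Tp_{2k}$, for $T\in\mathcal W_{n,k}$, decompose the object $2n$ into simple objects. The image of $p_{2k}$ on $Z_k$ is the common kernel of the caps, which is $I_k$. Therefore
$$Z_n=\bigoplus_{k=0}^n\ \bigoplus_{T\in\mathcal W_{n,k}}t_T(I_k),\qquad\text{with each }t_T\text{ injective on }I_k.\tag{6}$$

**Lemma 5.3.** *There are surjective bigraded algebra maps $r:I_n\to I_{n-1}$ such that*
$$f\otimes\mathrm{id}_T=\mathrm{id}_T\otimes r^{n-k}(f)\qquad(f\in I_n,\ T\in\mathcal W_{n,k}).\tag{7}$$
*The isomorphisms $I_n\cong\Omega_n$ can be chosen so that $r$ kills $a_n,b_n$ and fixes the other generators.*

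*Proof.* Let $\cup=\cup_{2n-1}$ and $\cap=\cap_{2n-1}$. By adjunction,
$$\mathrm{Ext}^*(\cup,\cup)\cong\mathrm{Ext}^*(\mathbb 1,\cap\cup)=Z_{n-1}\otimes A.$$
So we can write uniquely
$$f\otimes\mathrm{id}_\cup=\mathrm{id}_\cup\otimes g+X\cdot(\mathrm{id}_\cup\otimes g'),$$
where $X$ is the dot on the cup. The sphere relations give $g'=t_\cap(f)$, which vanishes for $f\in I_n$. Put $r(f)=g$. By uniqueness, $r$ is multiplicative.

For $j\le2n-3$ we have $\sigma_j\cup=\cup\sigma_j$. Also $\mathrm{id}_\cup\otimes-$ is faithful, since $\cap\cup\cong\mathbb 1\oplus\mathbb 1$. It follows that $r(f)$ is fixed by these $s_j$, so $r(f)\in I_{n-1}$.

Up to shift, each $T\in\mathcal W_{n,k}$ is homotopy equivalent to a braid stacked on $n-k$ rightmost cups. Elements of $I_n$ commute with braids. This proves (7).

Suppose $r(f)=0$. By (5) and (7), $(x_i-x_{i+1})f=0$ for all $i$. Since $\sum x_j=0$, this gives $x_{2n}f=0$. By Proposition 5.2, $r$ is therefore injective in cohomological degrees at most $2n-2$.

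In those degrees $\Omega_n$ and $\Omega_{n-1}$ have the same finite dimensions, so $r$ is bijective there. Since $I_{n-1}$ is generated in those degrees, $r$ is onto.

Finally, choose generators inductively. The generators of $I_{n-1}$ have unique homogeneous lifts, and these generate $I_n$ in degrees at most $2n-2$. Add generators in degrees $2n-1$ and $2n$. Subtract from them polynomials in the lifts so that they lie in $\ker r$. The resulting surjection $\Omega_n\to I_n$ is bijective by dimension. ∎

## 6. Proofs of the main results

**Proof of Theorem A.** For $T\in\mathcal W_{n,k}$, the map $t_T$ has bidegree $(0,2(n-k))$. So (6) and Proposition 5.2 give the Poincaré series (2).

The part of (6) in cohomological degree zero shows that the elements $t_T(1)$, for $T\in\mathcal W_{n,k}$, form a basis of the part of (1) of polynomial degree $n-k$. By (5) and (7),
$$f\cdot t_T(1)=t_T\big(r^{n-k}f\big)\qquad(f\in I_n).$$
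Together with (6) and the surjectivity of $r$, this shows that the $x_j$, $a_i$ and $b_i$ generate $Z_n$.

Taking $k=i-1$ shows that $a_i$ and $b_i$ kill all homogeneous polynomials of degree $n-i+1$ in the $x_j$. So the algebra presented in Theorem A surjects onto $Z_n$.

By (1), the presented algebra is spanned by the products $f\cdot t_T(1)$, with $T\in\mathcal W_{n,k}$ and $f$ a monomial of $\Omega_k$. By (6), these products are linearly independent in $Z_n$. Hence the surjection is an isomorphism. ∎

**Proof of Theorem B.** Map $\Omega$ onto each $I_n$ by killing $a_i$ and $b_i$ for $i>n$. By Lemma 5.3, $f\otimes\mathrm{id}_T=\mathrm{id}_T\otimes f$ for all $f\in\Omega$ when $T$ is a cup.

For a cap $\cap$ and its reflection $\cup$, we have $\cap\cup\cong\mathbb 1\oplus\mathbb 1$. Therefore
$$\mathrm{id}_\cap\otimes f\otimes\mathrm{id}_\cup=\mathrm{id}_{\cap\cup}\otimes f=f\otimes\mathrm{id}_{\cap\cup}.$$
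The operation $-\otimes\mathrm{id}_\cup$ is injective on $\mathrm{Ext}^*(\cap,\cap)$, because the adjunction isomorphism factors through it. So the same identity holds for caps, and hence for all flat tangles. This gives the central action of $\Omega$. It also shows that all adjunction isomorphisms are $\Omega$-linear.

We now use Heyman's reduction. First,
$$\mathrm{Ext}^*(T_1,T_2)\cong\mathrm{Ext}^*(\mathbb 1,T),\qquad T=T_1^\vee T_2.$$
Each closed circle of $T$ contributes a tensor factor $A$. If $T$ has no circles and is not an identity, then $T=\cup_iT'$ for some $i$. In that case
$$\mathrm{Ext}^*(\mathbb 1,\cup_iT')\cong\mathrm{Ext}^*(\mathbb 1,T'\cup_i),$$
and the new tangle has two fewer endpoints on each side. This move preserves the annular closure.

The process ends with the identity on $2k$ strands and $c$ circles. The same steps apply to $\mathrm{Hom}_{BN}$, compatibly with $\mathcal F$ and with the dots. They identify the map of Theorem B with
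$$\Omega[x_1,\dots,x_{2k}]/(x_j^2)\otimes A^{\otimes c}\longrightarrow Z_k\otimes A^{\otimes c}.$$
Theorem A gives its surjectivity and its kernel. ∎

**Proof of Corollary C.** Since $H^n$ is symmetric, $HH_h(H^n)$ is dual to $HH^h(H^n)$. This gives the first claim.

The group $H^h\mathrm{Hom}_{BN}(\mathbb 1,L^k)$ is the Khovanov homology of the negative torus link $T(2n,-2nk)$ in degree $h-2n^2k$. By Lemma 2.2 and Corollary 4.3, it is isomorphic to $HH^h(H^n)$ for $h\le2k-2$. Mirror duality gives the second claim. ∎
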